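\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algpseudocode}
\usepackage{booktabs}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\RR}{\mathrm{RR}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Online Bin Packing with $K$ Open Bins in Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In bounded-space online bin packing, at most $K$ bins may be open at any moment, and a closed bin is never used again. If an adversary orders the items, no algorithm has an asymptotic ratio below $1.691$, however large $K$ is. We study the problem when the item sizes are arbitrary but their order is uniformly random, and show that the optimal ratio is $1+\Theta(\log K/K)$. The upper bound is attained by a randomized algorithm that knows neither the sizes nor the number of items in advance, and it also covers independent samples from any unknown distribution. The lower bound holds for uniformly distributed sizes, even if the whole sequence is known in advance. It improves the $\Omega(1/K)$ bound of \citet{CS93} to the correct order. The algorithm learns a fractional packing from its first items and then fills that packing at an even pace, so that bins are completed soon after they are started. The main tool is a rule for two-choice allocation on a cycle of length $M$ that keeps the root-mean-square deviation of the loads at $O(\log M)$ with high probability.
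\end{abstract}

\section{Introduction}

The bin packing problem asks for a partition of items with sizes in $(0,1]$ into as few unit bins as possible. In the online version, each item has to be placed before the next one is seen. Many applications also limit how many bins can be worked on at once: a depot has a fixed number of loading docks, and a transmitter has a fixed number of frame buffers. The \textit{bounded-space} model describes this situation by allowing at most $K$ open bins. Its worst-case behavior has been understood since \citet{LL85}. In this paper we ask what $K$ open bins can achieve on random input. We work in the random permutation model of \citet{Ken96}, where an adversary chooses the sizes and the order is uniformly random. This includes the stochastic model, where the sizes are independent samples from an unknown distribution. Performance is measured by the asymptotic ratio between the expected number of bins used and the offline optimum, which has no limit on open bins.

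\begin{table}[ht!]
\centering
\footnotesize
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|c|c}
\toprule
 & Ratio & Input & Open bins & Remarks\\ \hline
\citet{LL85} & $\to 1.691$ & Adversarial & $K\to\infty$ & Harmonic; optimal\\ \hline
\citet{CSHY80} & $4/3$ & Uniform & $1$ & Next Fit\\ \hline
\citet{CS93} & $1+\Omega(1/K)$ & Uniform & $K$ & Lower bound\\ \hline
\citet{CCRZ08} & $2$ & Permutation & $1$ & Next Fit\\ \hline
\citet{Fis19} & $1+\epsilon$ & Permutation & No limit & Randomized\\ \hline
\citet{ADKS22} & $1+\epsilon$ & I.i.d. & No limit & Polynomial time\\ \hline
Ours & $1+O(\log K/K)$ & Permutation & $K$ & Unknown length\\ \hline
Ours & $1+\Omega(\log K/K)$ & Uniform & $K$ & Also offline\\
\bottomrule
\end{tabular}
\caption{Asymptotic ratios for online bin packing and the number of open bins}
\label{tab}
\end{table}

Table~\ref{tab} places our results among the existing ones, which fall into three groups.

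\textbf{Bounded space, adversarial order.} The Harmonic algorithm of \citet{LL85} has a ratio tending to $1.69103\ldots$ as $K$ grows, and the same paper shows that no bounded-space algorithm does better. \citet{CJ01} show that a variant of Best Fit already attains $1.7$ with two open bins. Additional open bins are therefore worth very little against an adversary.

\textbf{Bounded space, random input.} Most of this literature analyzes particular heuristics. Next Fit has ratio $4/3$ for uniform sizes \citep{CSHY80} and ratio $2$ in random order \citep{CCRZ08}. \citet{NR08} compute the ratios of several heuristics for discrete distributions, and \citet{EL25} prove random-order lower bounds for Best Fit and First Fit with two open bins. For arbitrary algorithms, \citet{CS93} show that uniform sizes force a waste of order at least $1/K$ per item. We know of no earlier work that determines the dependence of the optimal ratio on $K$.

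\textbf{Unlimited space, random input.} Here one can pack the past items offline and use the result as a template for the future ones. \citet{RT93} do so for general distributions. \citet{LiuLi21} analyze such a template through the exchangeability of past and future items, and obtain an additive loss of $O(\sqrt T)$ for a known number $T$ of items. Ratios arbitrarily close to one are obtained by \citet{Fis19} and \citet{ADKS22}, and ratio one in random order by a recent preprint \citep{Pre26}. None of these guarantees limits the number of open bins. A limit can be imposed by restarting after every $K$ items. In the stochastic model, the bounds of \citet{LiuLi21} then give a loss of $O(1/\sqrt K)$ bins per item. We reduce the loss to $O(\log K/K)$ per bin of the optimum, and show that it cannot be reduced further.

\subsection{Our Contribution}

The paper has three results.
\begin{itemize}
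\item Upper bound for every list. A randomized algorithm with $K$ open bins uses, in expectation, at most $(1+O(\log K/K))\OPT+K^{O(1)}$ bins in random order (Theorem~\ref{thm:upper}).
\item Matching lower bound. Every packing of uniform items with $K$ open bins wastes $\Omega(\log K/K)$ per item in expectation (Theorem~\ref{thm:lower}). The two theorems give the optimal order of the loss for random permutations, for general distributions, and for the uniform distribution.
\item Two-choice allocation on a cycle. We give a rule with root-mean-square load deviation $O(\log M)$ on the cycle of length $M$ (Proposition~\ref{prop:cycle}). This is the step that produces the right power of $\log K$.
\end{itemize}

\subsection{Other Literature}

Our template combines the grouping techniques of \citet{FL81} and \citet{KK82}. Its link to the future items is the exchangeability of ranks, as in \citet{LiuLi21}.

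\citet{BF22} obtain a polylogarithmic gap between the largest and smallest loads in graphical two-choice allocation, by pushing a hierarchy of load differences toward zero. \citet{Oke26} gives an explicit version for the cycle with gap $O(\log^2M)$. That bound would cost us an extra factor of $\log K$. Our rule adds a second, multiplicatively damped correction to a reweighted form of his rule. The idea of correcting imbalances at all dyadic scales with a small total displacement goes back to \citet{AKT84}, and \citet{Shor91} uses a hierarchical matching to pack uniform items with unlimited space. Our lower bound adapts the reduction to planar matching of \citet{Shor86}.

Section~\ref{sec:model} describes the algorithm and relates its open bins to load deviations. Section~\ref{sec:cycle} analyzes the cycle rule. Section~\ref{sec:perm} proves the upper bound, and Section~\ref{sec:lower} proves the lower bound and lists the remaining questions.

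\section{Model Setup and Algorithm}
\label{sec:model}

A list $\X$ consists of $T$ items with sizes in $(0,1]$, and $\OPT(\X)$ is the least number of unit bins that hold it. A bin is \textit{open} from the arrival of its first item until the algorithm closes it. An algorithm $\pi$ is \textit{$K$-bounded} if it never has more than $K$ open bins, whatever the input and its own random choices. Let $N^\pi(\X)$ be the number of bins it uses when $\X$ arrives in uniformly random order. The optimal ratio is
\[
\RR_K\coloneqq\inf_{\pi}\ \limsup_{n\to\infty}\ \sup_{\X:\,\OPT(\X)=n}\frac{\E[N^\pi(\X)]}{n},
\]
where the infimum is over randomized $K$-bounded online algorithms. An i.i.d.\ sequence is in uniformly random order given its multiset of sizes. Upper bounds therefore carry over to the stochastic model.

The algorithm has a parameter $M=2^h$. It will use $O(Mh)$ open bins and have ratio $1+O(1/M)$. Throughout, $M$ exceeds a sufficiently large universal constant, and $C$ and the $O(\cdot)$ notation stand for universal constants. Until Section~\ref{sec:small} we assume that \emph{every size is at least $M^{-2}$}. Ties between equal sizes are broken by independent random tags, so the items are totally ordered.

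\textbf{Cells.} Put $Q=M^3$, $g=M^{24}$ and $m=Qg-1$. The first $m$ items form the \textit{sample}. Let $x_1=1$, and for $2\le \ell\le Q$ let $x_\ell$ be the size of the $(\ell-1)g$-th largest sample item. A later item belongs to \textit{cell} $\ell$ if the number of sample items above it lies in $[(\ell-1)g,\ \ell g-1]$. Its size is then at most $x_\ell$, and at least $x_{\ell+1}$ if $\ell<Q$.

\textbf{Classes and groups.} Let $\mu=Q^{-1}\sum_\ell x_\ell$, which lies in $[M^{-2},1]$. Define $J\in\{0,\dots,2h\}$ by $2^{-J}\le\mu<2^{1-J}$, and put
\[
q_0=2^{-J},\qquad q_j=2^{j-1-J}\quad(1\le j\le J).
\]
These numbers sum to one. Divide the cells, in order, into \textit{classes} $0,\dots,J$, where class $j$ has $q_jQ$ cells. Divide class $j$, in order, into \textit{groups} $(j,1),\dots,(j,M)$ of $q_jQ/M$ cells each; this number is a positive integer. Let $y_{j,i}$ be the value of $x_\ell$ at the first cell of group $(j,i)$.

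\textbf{Slot types.} For $0\le j\le J$ and $1\le v\le M$, the \textit{type} $\tau=(j,v)$ has size and rate
\[
z_\tau=y_{j,\max\{v-1,1\}},\qquad \lambda_\tau=q_j/M .
\]
There are $P=(J+1)M\le 3Mh$ types. An item of group $(j,i)$ fits into a slot of type $(j,i)$ and into a slot of type $(j,i+1)$, where $(j,M+1)$ means $(j,1)$. So the types of one class are the vertices of a cycle, and its groups are the edges.

A \textit{configuration} $c$ is a nonzero vector $(A_{c\tau})_\tau$ of nonnegative integers with $\sum_\tau A_{c\tau}z_\tau\le1$. We write $\tau\in c$ if $A_{c\tau}\ge1$. The \textit{template} is a basic optimal solution of
\begin{equation}\label{eq:lp}
\rho\coloneqq\min\ \sum_c f_c\qquad\text{s.t.}\quad\sum_cA_{c\tau}f_c=\lambda_\tau\ \text{ for all }\tau,\qquad f\ge0 .
\end{equation}
Replacing the equalities by ``$\ge$'' does not change the value, since slots can be deleted from a configuration. At most $P$ configurations have $f_c>0$, and the algorithm uses only these. The following result lets us share the items of one type among them.

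\begin{proposition}[\citet{Tij80}]\label{prop:tij}
Let finitely many symbols $c$ have positive weights $w_c$ that sum to one. There is an infinite sequence of symbols such that, for all $n$ and $c$, the number of occurrences of $c$ among the first $n$ terms differs from $w_cn$ by less than one.
\end{proposition}

The \textit{dispatch sequence} of type $\tau$ is such a sequence for the weights $A_{c\tau}f_c/\lambda_\tau$.

The items after the sample are handled in \textit{windows} of $W=2^JM^2h\le M^5$ items; the last window may be shorter. Let $L_\tau(t)$ be the number of items that receive type $\tau$ among the first $t$ items of a window. The \textit{imbalance} of the window is
\[
D(t)\coloneqq\sum_cf_c\,\Delta_c(t),\qquad\text{where}\quad \Delta_c(t)\coloneqq\max_{\tau\in c}\left|\frac{L_\tau(t)}{\lambda_\tau}-t\right| .
\]
Algorithm~\ref{alg} uses a universal constant $\Gamma$, which is fixed in Proposition~\ref{prop:ideal}.

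\begin{algorithm}[ht!]
\caption{Bounded-Space Template Algorithm}
\label{alg}
\begin{algorithmic}[1]
\Require A parameter $M=2^h$ and items of size at least $M^{-2}$.
\State Pack each of the first $m$ items alone, closing its bin at once.
\State Form the groups and types, and solve \eqref{eq:lp}.
\For{each window}
\State Restart the dispatch sequences and, for each class, the rule of Proposition~\ref{prop:cycle}.
\For{the $t$-th item of the window, $t=1,2,\dots$}
\State Find its group $(j,i)$ and offer edge $i$ to the cycle of class $j$.
\State Give the item type $\tau=(j,v)$, where $v$ is the endpoint chosen by the rule.
\If{$D(t')\le\Gamma Mh$ for all $t'\le t$}
\State Let $c$ be the next term of the dispatch sequence of $\tau$.
\State Use the earliest open bin of configuration $c$ with a vacant $\tau$-slot, or start one.
\State Close that bin if all its slots are now taken.
\Else
\State Close all open bins, pack the item alone, and close its bin.
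\EndIf
\EndFor
\State Close all open bins.
\EndFor
\end{algorithmic}
\end{algorithm}

If every type arrived exactly at its rate, each configuration would need only a constant number of open bins. The choice between two adjacent types is used to stay close to this situation. We say that a window is \textit{aborted} if its imbalance ever exceeds $\Gamma Mh$.

\subsection{Two-Choice Allocation on a Cycle}

Consider the cycle with vertices $1,\dots,M$, in which edge $i$ joins $i$ to $i+1$ and edge $M$ joins $M$ to $1$. Balls arrive at independent, uniformly random edges. Each ball must be given to an endpoint of its edge on arrival. Let $L_v(t)$ be the load of vertex $v$ after $t$ balls.

\begin{proposition}\label{prop:cycle}
There are a universal constant $C_0$ and a randomized online rule such that, for every $t\ge0$,
\[
\prob\left(\frac1M\sum_{v=1}^M\Big(L_v(t)-\frac tM\Big)^2>C_0h^2\right)\le M^{-10}.
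\]
\end{proposition}

We prove this in Section~\ref{sec:cycle}. First we explain why a bound on the sum of squares is enough, although a bin has to wait for the slowest of its many slots.

\subsection{A First Analysis of the Open Bins}

We begin with two estimates on the template.

\begin{lemma}\label{lem:rho}
For every sample, $\sum_jq_jy_{j,1}\le3\mu$ and $2^{-J}\le\mu\le\rho\le8\cdot2^{-J}$.
\end{lemma}

\begin{proof}
We have $q_0y_{0,1}=2^{-J}\le\mu$. For $j\ge1$, we have $q_j\le2q_{j-1}$, and $y_{j,1}$ is at most every $x_\ell$ in class $j-1$. Hence $q_jy_{j,1}\le2Q^{-1}\sum_{\ell\in\text{class }j-1}x_\ell$. Summing over $j$ gives the first claim.

The size $z_{j,v}$ is at least every $x_\ell$ in group $(j,v)$, so $\rho\ge\sum_\tau\lambda_\tau z_\tau\ge\mu$. For $v\ge3$, the size $z_{j,v}$ is at most every $x_\ell$ in group $(j,v-2)$. Therefore
\[
\sum_\tau\lambda_\tau z_\tau\le\mu+\frac2M\sum_jq_jy_{j,1}\le2\mu .
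\]
A bin holds $\lfloor1/z\rfloor\ge1/(2z)$ slots of size $z$. Packing each type separately gives $\rho\le4\mu\le8\cdot2^{-J}$.
\end{proof}

The next statement is deterministic.

\begin{proposition}\label{prop:open}
Suppose that a window has not been aborted after $t$ items. Then it has used at most $\rho t+D(t)+2P$ bins, and at most $2D(t)+4P$ of them are open. In particular, Algorithm~\ref{alg} is $((2\Gamma+12)Mh+1)$-bounded.
\end{proposition}

\begin{proof}
Let $n_{c\tau}$ be the number of items of type $\tau$ sent to configuration $c$. For $\tau\in c$, Proposition~\ref{prop:tij} gives $|n_{c\tau}-A_{c\tau}f_cL_\tau(t)/\lambda_\tau|<1$, and so
\[
\left|\frac{n_{c\tau}}{A_{c\tau}}-f_ct\right|\le f_c\Delta_c(t)+1 .
\]
Configuration $c$ has started $\max_{\tau\in c}\lceil n_{c\tau}/A_{c\tau}\rceil\le f_ct+f_c\Delta_c(t)+2$ bins. It has completed $\min_{\tau\in c}\lfloor n_{c\tau}/A_{c\tau}\rfloor\ge f_ct-f_c\Delta_c(t)-2$ bins. Summing over the at most $P$ configurations proves both bounds. At most one further bin is open while an item is being placed.
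\end{proof}

\begin{proposition}\label{prop:ideal}
Let $\Gamma=\sqrt{24C_0}+48$. If the cells of the items in a window are independent and uniform on $\{1,\dots,Q\}$, the window is aborted with probability at most $M^{-3}$.
\end{proposition}

\begin{proof}
Let $t_j$ be the number of items of class $j$ among the first $t$, and put $u_{j,v}=L_{j,v}(t)-t_j/M$. The edges offered to each cycle are independent and uniform, so Proposition~\ref{prop:cycle} applies to each class and each number of balls up to $W$. Since $q_jW\ge M^2h$, Bernstein's inequality gives
\[
\prob\big(|t_j-q_jt|>6\sqrt{q_jWh}\big)\le M^{-10}\qquad(t\le W).
\]
By a union bound, except with probability $2(J+1)(W+1)M^{-10}\le M^{-3}$, we have for all $j$ and all $t\le W$
\[
\sum_vu_{j,v}^2\le C_0Mh^2,\qquad\Big|\frac{t_j}{q_j}-t\Big|\le6\sqrt{Wh/q_j}\le6\cdot2^JMh .
\]
For $\tau=(j,v)$, write $L_\tau(t)/\lambda_\tau-t=u_\tau/\lambda_\tau+(t_j/q_j-t)$. By Lemma~\ref{lem:rho}, the second summand contributes at most $\rho\cdot6\cdot2^JMh\le48Mh$ to $D(t)$. The first contributes at most
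\begin{align*}
\sum_cf_c\max_{\tau\in c}\frac{|u_\tau|}{\lambda_\tau}
&\le\Big(\rho\sum_cf_c\sum_\tau A_{c\tau}\frac{u_\tau^2}{\lambda_\tau^2}\Big)^{1/2}
=\Big(\rho\sum_\tau\frac{u_\tau^2}{\lambda_\tau}\Big)^{1/2}\\
&\le Mh\Big(C_0\,\rho\sum_j\frac1{q_j}\Big)^{1/2}\le\sqrt{24C_0}\,Mh .
\end{align*}
The first line uses the Cauchy--Schwarz inequality and the constraints of \eqref{eq:lp}. The last step uses $\sum_j1/q_j\le3\cdot2^J$ and Lemma~\ref{lem:rho}.
\end{proof}

\section{Analysis for the Cycle Allocation}
\label{sec:cycle}

This section proves Proposition~\ref{prop:cycle} and makes no reference to bins. The rule corrects imbalances at $h$ dyadic scales, and all corrections have to share the bias of one coin. Giving each scale a share of $1/h$ is always feasible, but too weak for our purpose. The corrections have symmetric signs, so shares of $1/\sqrt h$ are usually feasible as well. We make them always feasible by damping each correction in proportion to the bias that is still available.

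\subsection{The Allocation Rule}

For $0\le k\le h$, divide $\{1,\dots,M\}$ into $2^k$ consecutive intervals of equal length, called the intervals of \textit{level} $k$. For an interval $I=(a,b]$ of level $k<h$ with midpoint $o=(a+b)/2$, let $Z_I$ be the current load of $(a,o]$ minus that of $(o,b]$. Put
\[
s_I=\operatorname{sign}(Z_I)\in\{-1,0,1\},\qquad\zeta_I=|Z_I|/|I| .
\]
The Haar vectors are orthogonal, so
\begin{equation}\label{eq:parseval}
\frac1M\sum_v\Big(L_v(t)-\frac tM\Big)^2=\frac1M\sum_I\frac{Z_I^2}{|I|}=\sum_{k=0}^{h-1}2^{-k}\sum_{I\text{ of level }k}\zeta_I^2 .
\end{equation}

Let $\kappa=\lceil8\log_2h\rceil<h$, and set
\[
\alpha_k=\frac13\Big(\frac1h+\frac1{(k+1)^2}\Big),\qquad
\beta_k=\begin{cases}0,&k<\kappa,\\ h^{-1/2},&k\ge\kappa.\end{cases}
\]
Before each ball we define two functions $\chi$ and $\psi$ on $\{0,\dots,M\}$. Both vanish at $0$ and $M$. For a function $\varphi$ and $I=(a,b]$, write $\bar\varphi_I=(\varphi(a)+\varphi(b))/2$. Proceeding level by level, at the midpoint $o$ of an interval $I$ of level $k$ we put
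\[
\chi(o)=\bar\chi_I-\alpha_ks_I,\qquad
\psi(o)=\bar\psi_I-\beta_kd_Is_I,\qquad\text{where } d_I=1-|\bar\psi_I| .
\]
We have $|\chi|<1$ because $\sum_{k<h}\alpha_k<1$, and $|\psi|<1$ by induction. Let $\varphi=(\chi+\psi)/2$. \emph{A ball on edge $i$ goes to vertex $i$ with probability $(1+\varphi(i))/2$, and to the other endpoint otherwise.}

Given the past, vertex $v$ receives the next ball with probability $\big(1+(\varphi(v)-\varphi(v-1))/2\big)/M$. Hence an interval $I=(a,b]$ of level $k<h$ receives it with probability
\begin{equation}\label{eq:pI}
p_I=\frac1M\Big(|I|+\frac{\varphi(b)-\varphi(a)}2\Big)\in\Big[\frac{|I|}{2M},\frac{3|I|}{2M}\Big].
\end{equation}
The probability of its left half minus that of its right half is
\begin{equation}\label{eq:drift}
\frac{\varphi(o)-\bar\varphi_I}M=-\frac{s_Iw_I}M,\qquad\text{where } w_I=\frac{\alpha_k+\beta_kd_I}2 .
\end{equation}
So a ball that enters $I$ goes left with probability $(1-s_I\theta_I)/2$, where
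\[
\theta_I=\frac{w_I}{Mp_I}\ge\frac{\alpha_k}{3|I|}.
\]
The quantities $\bar\psi_I$, $d_I$, $p_I$ and $\theta_I$ depend only on the values $Z_{I'}$ for intervals $I'$ that strictly contain $I$.

Fix $t$. Let $\G_k$ be the $\sigma$-field that records, for each of the first $t$ balls, which interval of level $k$ receives it.

\begin{lemma}\label{lem:indep}
Given $\G_k$, the allocations inside different intervals of level $k$ are independent, and they keep the left/right transition probabilities above. For $I$ of level $k<h$, the process $Z_I$ is conditionally symmetric.
\end{lemma}

\begin{proof}
The probability of a sequence of $t$ destinations is a product of factors $(1\mp s_I\theta_I)/2$, one for each ball and each interval $I$ through which it descends. The factors of levels below $k$ are $\G_k$-measurable. Group the other factors by the interval $B$ of level $k$ that contains $I$. Each group depends only on $\G_k$ and on the moves inside $B$, and it sums to one over these moves. This proves the first claim.

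For $I$ of level $k$, the times at which $Z_I$ moves and the values of $\theta_I$ are $\G_k$-measurable. The process starts at zero, and its transition law is invariant under $Z_I\mapsto-Z_I$.
\end{proof}

\subsection{Moment Bounds}

The correction $\chi$ gives exponential tails, by the usual hyperbolic cosine potential.

\begin{lemma}\label{lem:exp}
For $I$ of level $k<h$, at time $t$ we have $\E[\exp(\alpha_k\zeta_I/6)\mid\G_k]\le4$.
\end{lemma}

\begin{proof}
Let $\eta=\alpha_k/(6|I|)$, so that $\eta\le1$ and $\theta_I\ge2\eta$. After one move from $Z$, the expected value of $\cosh(\eta Z_I)$ is
\[
\cosh\eta\,\cosh(\eta Z)-\theta_I\sinh\eta\,\sinh(\eta|Z|)\le(1-\eta^2)\cosh(\eta Z)+2\eta^2 .
\]
Here we used $\cosh\eta\le1+\eta^2$, $\sinh\eta\ge\eta$ and $\sinh|x|\ge\cosh x-1$. By induction, $\E[\cosh(\eta Z_I)\mid\G_k]\le2$. Finally, $e^{|x|}\le2\cosh x$.
\end{proof}

Next we show that the damping factor is rarely small.

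\begin{lemma}\label{lem:neg}
For $I$ of level $k\in[\kappa,h)$ and every time up to $t$, we have $\E[d_I^{-12}\mid\G_\kappa]\le C$.
\end{lemma}

\begin{proof}
Fix the time. The function $\psi$ vanishes at the endpoints of all intervals of level $\kappa$. Let $I$ have level $k\ge\kappa$ and midpoint $o$. Then
\[
1\pm\psi(o)=(1\pm\bar\psi_I)(1\mp \gamma_\pm s_I),\qquad \gamma_\pm=\frac{\beta_kd_I}{1\pm\bar\psi_I}\in(0,h^{-1/2}] .
\]
Both $\bar\psi_I$ and $\gamma_\pm$ are $\G_k$-measurable, and $s_I$ is symmetric given $\G_k$. The term linear in $\gamma_\pm$ therefore cancels, and
\[
\E[(1\pm\psi(o))^{-12}\mid\G_k]\le(1+C/h)(1\pm\bar\psi_I)^{-12}.
\]
By convexity, $(1\pm\bar\psi_I)^{-12}$ is at most the average of $(1\pm\psi)^{-12}$ over the two endpoints of $I$. Induction on the level gives $\E[(1\pm\psi(x))^{-12}\mid\G_\kappa]\le(1+C/h)^h\le e^C$ for every $x$. The lemma follows from $d_I^{-12}\le(1+\bar\psi_I)^{-12}+(1-\bar\psi_I)^{-12}$ and convexity.
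\end{proof}

The two lemmas so far concern the strength of the corrections. The next one turns the strength of $\psi$ into a second-moment bound.

\begin{lemma}\label{lem:second}
For $I$ of level $k\in[\kappa,h)$, at time $t$ we have $\E[\zeta_I^2\mid\G_\kappa]\le Ch$.
\end{lemma}

\begin{proof}
Condition on $\G_\kappa$ throughout. Let $B\supseteq I$ have level $\kappa$, and number the balls that enter $B$ as steps $1,\dots,n$. Let $d_r$ be the value of $d_I$ just before step $r$. Put
\[
p=\frac{3|I|}{|B|},\qquad\sigma=|I|\sqrt h\ge1,\qquad n_0=\frac{\sigma^2}p\ge1 .
\]
By \eqref{eq:pI} and Lemma~\ref{lem:indep}, step $r$ changes $Z_I$ with conditional probability $p_I/p_B\le p$. If $Z_I\ne0$, then by \eqref{eq:drift} its drift points toward zero and has magnitude
\[
\frac{w_I}{Mp_B}\ge\frac{d_r}{3|B|\sqrt h}=\frac{\sigma d_r}{9n_0}.
\]
Let $\xi_r$ be the increment of $Z_I$ at step $r$ minus its conditional mean, multiplied by the sign of $Z_I$ before the step. The $\xi_r$ are martingale differences, bounded by $2$, with conditional variances at most $p$. Let $U_\ell$ be the sum of the last $\ell$ of them. If $Z_I\ne0$ at time $t$, consider the steps after its last departure from zero. This gives, in all cases,
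\begin{equation}\label{eq:lindley}
|Z_I|\le1+\max_{0\le\ell\le n}\Big(U_\ell-\frac\sigma{9n_0}\sum_{r>n-\ell}d_r\Big).
\end{equation}

Fix $y\ge1$. For $i\ge0$, put $\nu_i=2^iy$ and $\ell_i=\lceil \nu_in_0\rceil$, and define two events:
\begin{itemize}
\item $E_i$: $\ell_i\le n$, and the average of $1/d_r$ over the last $\ell_i$ steps exceeds $\nu_i^{1/4}$;
\item $F_i$: $U_\ell>\sigma \nu_i^{3/4}/9$ for some $\ell\le\min\{\ell_{i+1},n\}$.
\end{itemize}
Lemma~\ref{lem:neg}, convexity and Markov's inequality give $\prob(E_i)\le C\nu_i^{-3}$. For $F_i$ we use the inequality of \citet{Fre75}. It says that the partial sums of $\ell$ such martingale differences reach absolute value $u$ with probability at most $2\exp(-u^2/(2\ell p+4u/3))$. Each $U_\ell$ in $F_i$ is a difference of two partial sums over the last $\min\{\ell_{i+1},n\}$ steps, and $\ell_{i+1}p\le3\nu_i\sigma^2$. Taking $u=\sigma\nu_i^{3/4}/18$ gives $\prob(F_i)\le2\exp(-\sqrt{\nu_i}/C)$.

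Suppose that none of these events occurs. For $\ell\le\ell_0$, the expression maximized in \eqref{eq:lindley} is at most $\sigma y$. For $\ell_i\le\ell\le\ell_{i+1}$, the inequality between the arithmetic and harmonic means gives
\[
\sum_{r>n-\ell}d_r\ge\ell_i\nu_i^{-1/4}\ge n_0\nu_i^{3/4},
\]
so the expression is at most zero. Hence
\[
\prob(|Z_I|>1+\sigma y)\le\sum_{i\ge0}\big(\prob(E_i)+\prob(F_i)\big)\le Cy^{-3}.
\]
Integrating this tail gives $\E[Z_I^2]\le C\sigma^2=C|I|^2h$.
\end{proof}

\subsection{Deviation Bound for the Cycle}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
By Lemma~\ref{lem:exp} and a union bound, except with probability $4Me^{-12h}$ we have
\begin{equation}\label{eq:max}
\alpha_k\zeta_I\le72h\qquad\text{for all $k<h$ and all $I$ of level $k$.}
\end{equation}
We bound the two parts of \eqref{eq:parseval} separately.

Let $k<\kappa$. By Lemmas~\ref{lem:indep} and~\ref{lem:exp}, the sum of $\alpha_k\zeta_I/6$ over level $k$ exceeds $2\cdot2^k+12h$ with probability at most $4^{2^k}e^{-2\cdot2^k-12h}\le e^{-12h}$. Outside this event, and under \eqref{eq:max},
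\[
2^{-k}\sum_{I\text{ of level }k}\zeta_I^2\le\frac{72h}{\alpha_k}\cdot\frac6{\alpha_k}\big(2+12h2^{-k}\big)\le C(k+1)^4\big(h+h^22^{-k}\big).
\]
The levels below $\kappa$ therefore contribute $O(h\kappa^5+h^2)=O(h^2)$.

The remaining levels contribute $2^{-\kappa}\sum_BS_B$, where $B$ ranges over level $\kappa$ and
\[
S_B=\sum_{k=\kappa}^{h-1}2^{\kappa-k}\sum_{I\subseteq B\text{ of level }k}\zeta_I^2 .
\]
There is a universal constant $C'$ with two properties. First, $\E[S_B\mid\G_\kappa]\le C'h^2$, by Lemma~\ref{lem:second}. Second, \eqref{eq:max} implies $S_B\le C'h^5$, because $\alpha_k\ge1/(3h)$. Given $\G_\kappa$, the $2^\kappa\ge h^8$ variables $\min\{S_B,C'h^5\}$ are independent. By Hoeffding's inequality, their average exceeds $2C'h^2$ with probability at most $\exp(-2\cdot2^\kappa h^{-6})\le e^{-2h^2}$.

The total probability of the exceptional events is at most $(4M+\kappa)e^{-12h}+e^{-2h^2}\le M^{-10}$.
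\end{proof}

\section{Random Permutation Model and Small Items}
\label{sec:perm}

\subsection{Random Permutation Model}

We now return to a fixed list $\X$ in random order, still with all sizes at least $M^{-2}$. Suppose that $T\ge2m+1$, and let $T'=T-m$. Call the sample \textit{good} if each cell contains between $(1-M^{-9})T'/Q$ and $(1+M^{-9})T'/Q$ of the $T'$ later items. Goodness depends only on ranks, and this is why no assumption on the sizes is needed.

\begin{lemma}\label{lem:good}
The sample is good with probability at least $1-2M^{-3}$.
\end{lemma}

\begin{proof}
The sample occupies a uniformly random set of $m$ positions in the sorted list. So the numbers of later items in its $m+1$ gaps are exchangeable; in fact they are uniform over all nonnegative integer vectors with sum $T'$. A cell consists of $g$ gaps. Its count is therefore beta-binomial, with mean $T'/Q$ and variance
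\[
\frac{T'}Q\Big(1-\frac1Q\Big)\frac{T+1}{m+2}\le\frac2g\Big(\frac{T'}Q\Big)^2 ,
\]
where we used $T+1\le2T'$. By Chebyshev's inequality, some cell violates the condition with probability at most $2QM^{18}/g=2M^{-3}$.
\end{proof}

\begin{lemma}\label{lem:opt}
If the sample is good, then $\rho T'\le(1+C/M)\OPT(\X)$.
\end{lemma}

\begin{proof}
Let $\rho^-$ be the value of \eqref{eq:lp} when only the types $(j,v)$ with $v\ge3$ are kept. For $i\le M-2$, every later item of group $(j,i)$ has size at least $y_{j,i+1}=z_{j,i+2}$. Take an optimal packing of $\X$, replace each such item by a slot of type $(j,i+2)$, and delete all other items. The result contains at least $(1-M^{-9})T'\lambda_\tau$ slots of each kept type $\tau$. Hence
\[
\OPT(\X)\ge(1-M^{-9})T'\rho^- .
\]
The two omitted types of class $j$ have size $y_{j,1}$. Packing them separately and using Lemma~\ref{lem:rho},
\[
\rho\le\rho^-+\frac4M\sum_jq_jy_{j,1}\le\rho^-+\frac{12}M\rho .
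\]
The two inequalities give the claim.
\end{proof}

\begin{proposition}\label{prop:large}
On every list $\X$ with sizes at least $M^{-2}$, Algorithm~\ref{alg} uses at most $(1+C/M)\OPT(\X)+CM^{27}$ bins in expectation.
\end{proposition}

\begin{proof}
No algorithm uses more bins than items, so we may assume $T\ge2m+1$. We also have $T\le M^2\OPT(\X)$. By Lemma~\ref{lem:good}, samples that are not good contribute at most $2\OPT(\X)/M$ to the expectation.

Condition on the tags and on a good sample. Each window, taken by itself, is a sequence of at most $W\le M^5$ draws without replacement from the $T'$ later items. Its law is within total variation distance $W^2/T'$ of that of draws with replacement. The cell of one such draw is within distance $M^{-9}$ of uniform. So the cells of the window are within distance $W^2/T'+WM^{-9}\le M^{-3}$ of an independent uniform sequence. By Proposition~\ref{prop:ideal}, the window is aborted with probability at most $2M^{-3}$.

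By Proposition~\ref{prop:open}, a window of $t$ items now uses at most $\rho t+(\Gamma+6)Mh+2M^{-3}t$ bins in expectation. There are at most $T'/W+1$ windows. Lemma~\ref{lem:rho} gives $Mh/W=2^{-J}/M\le\rho/M$ and $M^{-3}\le\rho/M$. The windows together therefore use at most $(1+C/M)\rho T'+CMh$ bins in expectation. We apply Lemma~\ref{lem:opt} and add the $m$ bins of the sample.
\end{proof}

\subsection{Small Items}
\label{sec:small}

Put $\delta=1/M$, and call an item \textit{small} if its size is below $\delta^2$. Small items will be stored in \textit{containers}, which Algorithm~\ref{alg} treats as ordinary items of size $\delta+\delta^2$. We request containers at random, so that the list seen by Algorithm~\ref{alg} remains in random order.

We keep a queue of containers whose loads are below $\delta$. Let $\Lambda$ be the sum of $\delta-\text{load}$ over the queue. Items that are not small go directly to Algorithm~\ref{alg}. A small item of size $x$ is handled in two steps.
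\begin{enumerate}
\item If the queue is nonempty, put the item in its first container, and remove that container from the queue if its load has reached $\delta$. If the queue is empty, pack the item by Next Fit in separate \textit{reserve} bins.
\item Independently with probability $x/\delta$, pass a new container to Algorithm~\ref{alg}. Append it to the queue if $\Lambda<1$ held before step 1. Otherwise leave it unused.
\end{enumerate}
No container overflows. When Algorithm~\ref{alg} closes a bin, we delay the actual closing until the bin holds no queued container. Since $\Lambda<1+\delta$ at all times, the queue has at most $M+2$ containers. The procedure thus adds at most $M+3$ open bins, including the reserve bin.

Let $V$ be the total size of the small items, and let $\X'$ be the list passed to Algorithm~\ref{alg}.

\begin{proposition}\label{prop:small}
The expected number of reserve bins is at most $\delta V+2$. Given the requests in step 2, the list $\X'$ is in uniformly random order. Moreover, $\E[\OPT(\X')]\le(1+C/M)\OPT(\X)+C$.
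\end{proposition}

\begin{proof}
Fix the arrival order, and let $Y=\max\{1-\Lambda,0\}$. Consider a small item of size $x$. Let $\xi$ indicate its request, and let $Y'$ be the new value of $Y$. Note that $\E[\delta\xi]=x$ and $\E[(\delta\xi)^2]=\delta x$. There are three cases.
\begin{itemize}
\item If $\Lambda\ge1$, then $Y=0$ and $Y'^2\le x^2\le\delta x$.
\item If $0<\Lambda<1$, then $Y'^2\le(Y+x-\delta\xi)^2$, whose mean is at most $Y^2+\delta x$.
\item If $\Lambda=0$, then $Y=1$ and $Y'=1-\delta\xi$, so the mean of $Y'^2$ is $Y^2+\delta x-2x$.
\end{itemize}
The item goes to the reserve exactly in the third case. Let $V_0$ be the total size sent to the reserve. Summing over the small items, and using $0\le Y\le1$, gives $2\E[V_0]\le\delta V+1$. Next Fit uses at most $2V_0+1$ bins, which proves the first claim.

The requests can be drawn for all small items before the order is drawn. This proves the second claim.

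For the third, start from an optimal packing of the items that are not small, and insert the containers by First Fit. If a new bin is needed, all bins but one are filled above $1-2\delta$. So, with $S$ the total size of $\X'$,
\[
\OPT(\X')\le\max\Big\{\OPT(\X),\ \frac S{1-2\delta}+1\Big\}
\le\frac{(1+\delta)\OPT(\X)+|S-\E S|}{1-2\delta}+1 ,
\]
where we used $\E S\le(1+\delta)\OPT(\X)$. The variance of $S$ is at most $4\delta V$. Hence $\E|S-\E S|\le2\sqrt{\delta V}\le\delta V+1$, and $V\le\OPT(\X)$.
\end{proof}

\begin{theorem}[Upper bound for the random permutation model]\label{thm:upper}
There is a universal constant $C$ with the following property. For every $K\ge2$ there is a randomized $K$-bounded online algorithm $\pi$, which does not know $T$, such that every list $\X$ satisfies
\[
\E[N^\pi(\X)]\le\Big(1+C\,\frac{\log K}K\Big)\OPT(\X)+CK^{27}.
\]
\end{theorem}

\begin{proof}
Combine Algorithm~\ref{alg} with the procedure for small items. By Proposition~\ref{prop:open}, at most $C_1Mh$ bins are open, where $C_1\ge1$ is universal. Apply Proposition~\ref{prop:large} to $\X'$, conditionally on the requests, and then apply Proposition~\ref{prop:small}. The expected number of bins is at most $(1+C/M)\OPT(\X)+CM^{27}$.

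Choose the largest $M=2^h$ with $C_1Mh\le K$. Then $M\le K$ and $1/M=O(\log K/K)$. This choice is admissible once $K$ exceeds a universal constant. For smaller $K$ we use Next Fit, which needs at most $2\OPT(\X)$ bins, and enlarge $C$.
\end{proof}

\section{Lower Bound and Discussions}
\label{sec:lower}

A packing of uniform items with little waste must pair items just above $1/2$ with items just below $1/2$. With few open bins, the two items of a pair must also arrive at nearby times. Following \citet{Shor86}, we view the pairs as a matching in the plane.

\begin{proposition}[\citet{AKT84}]\label{prop:akt}
There is a constant $c_0>0$ such that the following holds for all $n\ge2$. For two independent samples of $n$ uniform points in $[0,1]^2$, the shortest perfect matching between them has expected total length at least $c_0\sqrt{n\log n}$.
\end{proposition}

\begin{theorem}[Lower bound for uniform sizes]\label{thm:lower}
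There are universal constants $c,C>0$ such that the following holds for $K\ge2$ and $T\ge CK^2$. If $T$ sizes are drawn independently and uniformly from $(0,1]$, every $K$-bounded algorithm uses at least
\[
\frac T2+c\,\frac{\log K}K\,T
\]
bins in expectation. This holds even if the algorithm sees the whole sequence in advance.
\end{theorem}

\begin{proof}
Call an item \textit{low} if its size is in $(1/3,1/2]$, and \textit{high} if its size is in $(1/2,2/3)$. A bin with an item above $1/2$ contains at most one low item. If it contains one, the larger item is high, and we call the two a \textit{pair}. Any other bin contains at most two low items. So the number of bins is at least the number of items above $1/2$, whose mean is $T/2$, plus half the number of unpaired low items.

Cut the sequence into blocks of $n$ consecutive items, where $n$ is chosen below. Fix a block, and let $U$ be the number of its unpaired low items. Let $n_-$ and $n_+$ be its numbers of low and high items. Independently of the packing, draw $n$ uniform numbers from $[0,1]$, sort them, and use them as the arrival times of the block. Represent a low or high item of size $x$ by the point $(6|x-1/2|,\ \text{time})$. Given $n_-$ and $n_+$, the low and high points are two independent uniform samples in $[0,1]^2$. We measure lengths in the $\ell_1$ norm.

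Let $\mathcal M$ be the set of pairs that lie inside the block, and let $U'$ be the number of low items of the block not covered by $\mathcal M$. At most $K$ bins are open at each end of the block, so $U'\le U+2K$.

Every moment of time is spanned by at most $K$ pairs. The total vertical length of $\mathcal M$ is therefore at most $K$.

In each pair, the first coordinate of the low point is at least that of the high point. Let $H$ be the sum of the first coordinates of all low points minus that of all high points. The total horizontal length of $\mathcal M$ is at most $H$ plus the number of uncovered high points, which is $U'+n_+-n_-$. By symmetry, $\E[H]=\E[n_+-n_-]=0$.

Extend $\mathcal M$ to cover the smaller of the two samples, by adding at most $U'$ edges of length at most $2$. The resulting matching has expected length at most
\[
3\E[U']+K\le3\E[U]+7K .
\]
Now delete $|n_+-n_-|$ points of the larger sample, chosen at random, and reroute the affected edges. This gives a perfect matching between two independent uniform samples of size $\min\{n_-,n_+\}$, at an extra cost of at most $2|n_+-n_-|$. We have $\E|n_+-n_-|\le\sqrt n$. For large $n$, we also have $\min\{n_-,n_+\}\ge n/12$ with probability at least $1/2$. Proposition~\ref{prop:akt} thus gives a universal $c_1>0$ such that, for all large $n$,
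\[
3\E[U]+7K\ge c_1\sqrt{n\log n}.
\]

Take $n=\lceil C_2K^2/\log K\rceil$ with $C_2$ a large constant. Then $n\ge K$, so $c_1\sqrt{n\log n}\ge c_1\sqrt{C_2}\,K\ge10K$, and $\E[U]\ge K$. For $T\ge n$, there are at least $T/(2n)$ complete blocks. The expected number of bins is therefore at least $T/2+TK/(4n)$.
\end{proof}

\begin{corollary}[Optimal ratio]
For $K\ge2$, we have $\RR_K=1+\Theta(\log K/K)$. For uniform sizes, the least expected waste per item of a $K$-bounded algorithm is $\Theta(\log K/K)$ as $T\to\infty$.
\end{corollary}

\begin{proof}
For uniform sizes, the expected total size is $T/2$ and $\E[\OPT]=T/2+O(\sqrt T)$ \citep{Lue82}. The upper bounds follow from Theorem~\ref{thm:upper}, and the lower bound on the waste is Theorem~\ref{thm:lower}.

Suppose that a $K$-bounded algorithm has ratio $R$ in random order, and run it on uniform sizes. For any fixed $n$, the probability that $\OPT<n$ is exponentially small in $T$. Conditioning on the multiset of sizes shows that the algorithm uses at most $(R+o(1))T/2$ bins in expectation. Theorem~\ref{thm:lower} gives $R\ge1+2c\log K/K$.
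\end{proof}

We close with two remarks and the questions that remain. First, the lower bound does not use the online restriction. Knowing the future can thus improve the worst-case loss caused by bounded space by at most a constant factor. Second, the template need not be exactly optimal. The proofs work for any feasible solution of \eqref{eq:lp} with at most $P$ configurations and value within a factor $1+1/M$ of the optimum. The methods of \citet{KK82} find one in polynomial time, and the program is solved only once.

We have not tried to optimize the constants or the additive term $K^{27}$. Both are large, so our bounds say little about small values such as $K=2$. We do not know whether $(\RR_K-1)K/\log K$ converges, or whether a deterministic algorithm can attain the same order for every list.

\end{document}
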